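# A short proof of Meyer's inequality on the biased hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Xu, Youn and Zhang proved a two-sided Meyer inequality on the biased hypercube for $2\le p<\infty$, with constants independent of the dimension and the bias. We give a short self-contained proof that uses only calculus and finite-dimensional linear algebra. Both directions follow from one lemma, with constant $8(p-1)$.

## 1. Introduction

Fix $\mu_1,\dots,\mu_n>0$ and put $\sigma_j=\mu_j^2+\mu_j^{-2}$. Equip $\Omega=\{-1,1\}^n$ with the measure $\nu=\nu_1\times\dots\times\nu_n$, where $\nu_j(\{\pm1\})=\mu_j^{\mp2}/\sigma_j$. We write $\mathbb E$ and $\|\cdot\|_p$ for the expectation and norms with respect to $\nu$, and $E_j$ for averaging over the $j$-th coordinate.

Let $\zeta_j(x)=x_j\mu_j^{2x_j}$. The products $\zeta_I=\prod_{j\in I}\zeta_j$ form an orthonormal basis of $L_2(\nu)$. Set $D_j\zeta_I=\zeta_{I\setminus\{j\}}$ if $j\in I$, and $D_j\zeta_I=0$ otherwise. The number operator, its carré du champ and the Riesz transforms are

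$$
N=\sum_j(\mathrm{Id}-E_j),\qquad \Gamma(g)=\operatorname{Re}(\bar g\,Ng)-\tfrac12N|g|^2,\qquad R_j=\tfrac12\sigma_jD_jN^{-1/2}.
$$

Since $N\zeta_I=|I|\zeta_I$, the operator $N^{-1/2}$ is defined on functions of mean zero. We prove the Main Theorem of [LXYZ], with explicit constants.

**Theorem.** *Let $2\le p<\infty$ and $C_p=8(p-1)$. For every $n$, all $\mu_j>0$ and every $f:\Omega\to\mathbb C$ with $\mathbb Ef=0$,*

$$
C_p^{-1}\|f\|_p\le\big\|\Gamma(N^{-1/2}f)^{1/2}\big\|_p\le C_p\|f\|_p. \tag{1}
$$

*If moreover $M^{-1}\le\mu_j\le M$ for all $j$, then*

$$
(\sqrt2\,C_p)^{-1}\|f\|_p\le\Big\|\Big(\sum_j|R_jf|^2\Big)^{1/2}\Big\|_p\le M^2C_p\|f\|_p. \tag{2}
$$

### Previous proofs

For the uniform measure, the theorem is due to Lust-Piquard [LP], whose proof is noncommutative.

For biased measures, the only proof I know is that of [LXYZ], with unspecified constants. It transfers the problem to a doubled non-tracial baby Fock model. It then uses Haagerup $L_p$-spaces, their UMD property, Coifman–Weiss transference, Stein's analyticity theorem and the noncommutative Khintchine inequality. The lower bound in (1) is quoted there from Bakry [B] and Junge–Mei [JM].

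Two commutative proofs are known for the *upper* bound in the *uniform* case.

- Domelevo, Ivanisvili, Petermichl and Volberg [DIPV] obtain the constant $1024(p-1)$ and show that linear growth in $p$ is optimal. They use the piecewise defined Bellman function of Nazarov and Treil [NT]. This requires case-by-case Hessian estimates, mollification, and a two-point inequality for the Hessian averaged along edges.
- D'Emilio [DE] uses a martingale representation, Itô calculus with jumps and new sharp martingale inequalities. His constant, about $1.6(p-1)$ for large $p$, is better than ours in that case.

### What is new

The contribution is the proof. It treats both directions and every bias, and it assumes no theorem on singular integrals, maximal functions, martingales or interpolation.

The framework of Poisson extension, duality and Green's formula is classical [S, M, B]. The weight $|Y|^{2-q}$ below appears in [S, NT, DV, DIPV]. Estimate (10) is a version of Stein's computation for exponents $q\le2$, whose discrete and nonlocal forms appear in [Du, BBL].

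The simplification lies in the companion estimate (9). We prove it for an arbitrary nonnegative *subharmonic* function, such as the square of a harmonic function. The auxiliary function then needs only plain convexity, with no quantitative Hessian bound, so we can define it as a maximum of affine functions. This removes the case analysis, the mollification and the two-point inequality of [DIPV]. It also lets the same estimate prove the lower bound.

## 2. Identities on the cube

Functions take values in finite-dimensional real Euclidean spaces, with $\mathbb C=\mathbb R^2$. A dot denotes the real inner product, and $N$ acts componentwise.

Let $g^j$ be $g$ with its $j$-th argument flipped. Put $\delta_jg=g^j-g$ and
$$k_j(x)=\nu_j(\{-x_j\})=\mu_j^{2x_j}/\sigma_j.$$
Then $E_jg-g=k_j\delta_jg$, so

$$
Ng=-\sum_jk_j\delta_jg,\qquad \Gamma(g)=\frac12\sum_jk_j|\delta_jg|^2. \tag{3}
$$

The measure $k_j\nu$ is invariant under the $j$-th flip. Hence $\mathbb ENg=0$ and, for every real function $\tau$,

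$$
\mathbb E[Ng\cdot h]=\mathbb E\,\frac12\sum_jk_j\,\delta_jg\cdot\delta_jh,\qquad
\mathbb E\,\frac12\sum_jk_j(\tau+\tau^j)|\delta_jg|^2=2\,\mathbb E[\tau\,\Gamma(g)]. \tag{4}
$$

We have $g=E_jg+\zeta_jD_jg$, where $E_jg$ and $D_jg$ do not depend on $x_j$. Thus $|\delta_jg|=\sigma_j|D_jg|$. Since $k_j\sigma_j^2=1+\zeta_j^2$,

$$
\Gamma(g)=\frac12\sum_j(1+\zeta_j^2)|D_jg|^2,\qquad \Gamma(N^{-1/2}f)=2\sum_jk_j|R_jf|^2. \tag{5}
$$

If $M^{-1}\le\mu_j\le M$, then $M^{-4}\le 2/(1+M^4)\le2k_j\le2$. So (2) follows from (1), and it remains to prove (1).

For $g:\Omega\to\mathbb C$, define

$$
\nabla g=\tfrac1{\sqrt2}\,(\zeta_1D_1g,\dots,\zeta_nD_ng,\ D_1g,\dots,D_ng):\Omega\to\mathbb C^{2n}.
$$

Let $V$ be the orthogonal projection of $\mathbb C^{2n}$ onto its last $n$ coordinates. In the basis $(\zeta_I)$, the operator $\zeta_jD_j$ preserves the degree $|I|$, and $D_j$ lowers it by one. Together with (5), this gives

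$$
|\nabla g|^2=\Gamma(g),\qquad \nabla N=(N+V)\nabla,\qquad V\ge0. \tag{6}
$$

The bias plays no further role.

## 3. The weight lemma

Fix $2\le p<\infty$ and let $q=p/(p-1)\in(1,2]$. We consider functions $Z$ on $\Omega\times[0,\infty)$ that are smooth in the second variable $t$. Write

$$
Z_0=Z(\cdot,0),\qquad L=\partial_t^2-N,\qquad \iint U=\int_0^\infty\mathbb E\,U(\cdot,t)\;t\,dt.
$$

We need two elementary facts.

**Green's inequality.** If $U\ge0$ is bounded and $LU\ge0$, then

$$
\iint LU\le\mathbb EU_0. \tag{7}
$$

Indeed, $u(t)=\mathbb EU(\cdot,t)$ satisfies $u''=\mathbb ELU\ge0$. A bounded convex function on $[0,\infty)$ is nonincreasing. Hence $\int_0^Ttu''\,dt=Tu'(T)-u(T)+u(0)\le u(0)$ for every $T$.

**Chain rule.** Let $\Phi$ be a real $C^2$ function on a convex set containing the values of $Z$. Write $\Phi''(z)[h]$ for its Hessian quadratic form. By (3) and Taylor's formula,

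$$
L\,\Phi(Z)=\Phi'(Z)\cdot LZ+\Phi''(Z)[\partial_tZ]+\frac12\sum_jk_j\,\Phi''(\xi_j)[\delta_jZ], \tag{8}
$$

where $\xi_j$ lies on the segment from $Z$ to $Z^j$. In particular, $L\Phi(Z)\ge\Phi'(Z)\cdot LZ$ when $\Phi$ is convex.

**Lemma.** *Let $S$ be real-valued and $Y$ vector-valued, both bounded, with*

$$
S\ge0,\quad LS\ge0,\quad\|S_0\|_{p/2}\le1,\qquad\qquad Y\cdot LY\ge0,\quad\|Y_0\|_q<1.
$$

*Then there is a weight $\tau>0$ on $\Omega\times[0,\infty)$ such that*

$$
\iint\tau\,LS\le4p \tag{9}
$$

*and*

$$
\iint\bigg(\frac{|\partial_tY|^2}{\tau}+\frac12\sum_jk_j\frac{|\delta_jY|^2}{\tau+\tau^j}\bigg)\le\frac{(p-1)^2}{p}. \tag{10}
$$

**Proof.** Let $\phi(z)=(|z|^2+\varepsilon)^{1/2}$ and $w=\phi(Y)$, with $\varepsilon>0$ so small that $\|w_0\|_q\le1$. Take $\tau=w^{2-q}$.

*Proof of (10).* For $1\le r\le2$ we have $(\phi^r)'(z)=r\phi^{r-2}z$ and

$$
(\phi^r)''(z)[h]=r\phi^{r-2}\Big(|h|^2-(2-r)\frac{(z\cdot h)^2}{\phi^2}\Big)\ge r(r-1)\phi^{r-2}|h|^2.
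$$

Apply (8) with $\Phi=\phi^r$ and $Z=Y$. The first term is nonnegative because $Y\cdot LY\ge0$. Taking $r=1$ gives $Lw\ge0$, which we use below.

Now take $r=q$. On the segment from $Y$ to $Y^j$ we have $\phi\le\max(w,w^j)$, and so $\phi^{2-q}\le\tau+\tau^j$. Thus $L(w^q)$ is at least $q(q-1)$ times the integrand of (10). By (7), $\iint L(w^q)\le1$. Since $q(q-1)=p/(p-1)^2$, this proves (10).

*Proof of (9).* For $s\ge0$ and $a>0$, define

$$
B(s,a)=\max_{m>0}\,\big(m^{p-2}s+2p\,ma-2m^p\big).
$$

The $m$-derivative of the expression being maximized is

$$
m^{p-1}\big[(p-2)s\,m^{-2}+2p\,a\,m^{1-p}-2p\big].
$$

The square bracket has strictly negative $m$-derivative and decreases from $+\infty$ to $-2p$. So the maximum is attained at its unique zero $m=m(s,a)$. By the implicit function theorem, $m$ and hence $B$ are smooth, up to and including $s=0$. The function $B$ has three properties.

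1. *$B$ is convex*, because it is a maximum of affine functions of $(s,a)$.

2. *$\partial_aB\ge0$ and $\partial_sB\ge a^{2-q}$.* The $m$-derivative vanishes at the maximizer, so $\partial_aB=2pm$ and $\partial_sB=m^{p-2}$. The vanishing of the square bracket forces $m^{p-1}\ge a$. Hence $m^{p-2}\ge a^{(p-2)/(p-1)}=a^{2-q}$.

3. *$0\le B\le s^{p/2}+4(p-1)a^q$.* For the lower bound, let $m\to0$. For the upper bound, add $m^{p-2}s\le m^p+s^{p/2}$ to Young's inequality $2p\,ma\le m^p+(p-1)(2a)^q$, and use $2^q\le4$.

Since $LS\ge0$ and $Lw\ge0$, the chain rule and the first two properties give

$$
L\,B(S,w)\ \ge\ \partial_sB(S,w)\,LS+\partial_aB(S,w)\,Lw\ \ge\ \tau\,LS\ \ge\ 0.
$$

By (7) and the third property,
$$\iint\tau\,LS\le\mathbb EB(S_0,w_0)\le1+4(p-1)\le4p.\qquad\blacksquare$$

## 4. Proof of (1)

Let $K$ be one of the nonnegative self-adjoint operators $N$ and $N+V$. Let $X=e^{-t\sqrt K}X_0$ and $Y=e^{-t\sqrt K}Y_0$, with $X_0\perp\ker K$. Expanding in eigenvectors of $K$, and using $4\lambda\int_0^\infty e^{-2t\sqrt\lambda}\,t\,dt=1$ for $\lambda>0$, we get

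$$
\mathbb E[X_0\cdot Y_0]=4\iint\partial_tX\cdot\partial_tY=4\iint KX\cdot Y. \tag{11}
$$

Given $f$ of mean zero, define the bounded functions

$$
v=e^{-t\sqrt N}f,\qquad F=\nabla N^{-1/2}v.
$$

By (6), $|F_0|=\Gamma(N^{-1/2}f)^{1/2}$, so we must compare $\|F_0\|_p$ with $\|f\|_p$.

Also by (6), $\nabla$ maps each eigenspace of $N$ into the eigenspace of $N+V$ with the same eigenvalue. Hence $F=e^{-t\sqrt{N+V}}F_0$ and $F_0\perp\ker(N+V)$. We therefore have

$$
Lv=0,\qquad LF=VF,\qquad|\partial_tF|^2=|\nabla v|^2=\Gamma(v).
$$

For $\Phi(z)=|z|^2$, formula (8) reads $L|Z|^2=2Z\cdot LZ+2|\partial_tZ|^2+2\Gamma(Z)$. It follows that

$$
L|v|^2\ge2\Gamma(v)\qquad\text{and}\qquad L|F|^2\ge2\Gamma(v). \tag{12}
$$

These two inequalities give the two halves of (1).

**Upper bound.** Suppose $\|f\|_p\le1$. Take any $Y_0:\Omega\to\mathbb C^{2n}$ with $\|Y_0\|_q<1$, and let $Y=e^{-t\sqrt{N+V}}Y_0$. Then $Y\cdot LY=Y\cdot VY\ge0$.

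Apply the Lemma with $S=|v|^2$. By (9) and (12), $\iint\tau\,\Gamma(v)\le2p$. By (11), Cauchy–Schwarz and (10),

$$
\mathbb E[F_0\cdot Y_0]=4\iint\partial_tF\cdot\partial_tY
\le4\Big(\iint\tau\,\Gamma(v)\Big)^{1/2}\Big(\iint\frac{|\partial_tY|^2}{\tau}\Big)^{1/2}\le4\sqrt2\,(p-1).
$$

Taking the supremum over $Y_0$ gives $\|F_0\|_p\le4\sqrt2\,(p-1)\le C_p$.

**Lower bound.** Suppose $\|F_0\|_p\le1$. Take any $Y_0:\Omega\to\mathbb C$ with $\|Y_0\|_q<1$, and let $Y=e^{-t\sqrt N}Y_0$. Then $LY=0$.

Apply the Lemma with $S=|F|^2$. By (9) and (12), again $\iint\tau\,\Gamma(v)\le2p$. Use (11) and the first identity in (4), then Cauchy–Schwarz with the weight $\tau+\tau^j$, and then the second identity in (4):

$$
\begin{aligned}
\mathbb E[f\cdot Y_0]&=4\iint\frac12\sum_jk_j\,\delta_jv\cdot\delta_jY\\
&\le4\Big(2\iint\tau\,\Gamma(v)\Big)^{1/2}\Big(\iint\frac12\sum_jk_j\frac{|\delta_jY|^2}{\tau+\tau^j}\Big)^{1/2}.
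\end{aligned}
$$

By (10), this is at most $4\sqrt{4p}\,(p-1)/\sqrt p=8(p-1)$. Taking the supremum over $Y_0$ gives $\|f\|_p\le C_p$.

By homogeneity, (1) follows, and with it the Theorem. $\blacksquare$

## 5. Remark: other product spaces

Sections 3 and 4 use only (3), (4) and (6). Consider any reversible generator $Ng(x)=\sum_yk(x,y)(g(x)-g(y))$ on a finite probability space. Identities (3) and (4) hold with $\sum_jk_j$ replaced by $\sum_yk(x,y)$ and $g^j$ by $g(y)$. So (1) holds for all $f\perp\ker N$ whenever some linear map $\nabla$ and constant symmetric matrix $V$ satisfy (6).

This covers $N=\sum_j(\mathrm{Id}-E_j)$ on any product of finite probability spaces $(\Omega_j,\nu_j)$. Let $x^{j\to b}$ be $x$ with its $j$-th coordinate replaced by $b$, and define $\nabla g(x)\in\bigoplus_jL_2(\nu_j)$ by

$$
\nabla_jg(x)(b)=\tfrac1{\sqrt2}\big(g(x)-g(x^{j\to b})\big).
$$

Let $V$ subtract the mean in $b$ in each summand. Then $|\nabla g|^2=\Gamma(g)$, and $\nabla_j$ commutes with $E_i$ for $i\ne j$. Moreover,
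$$\nabla_j(\mathrm{Id}-E_j)=\nabla_j=(\mathrm{Id}-E_j+V)\nabla_j.$$
Thus (6) holds, and so does (1), with the same constant $8(p-1)$.
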